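\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\noi}{\noindent}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Subcritical LWP for the Novikov--Veselov equation]{A direct proof of subcritical local well-posedness for the Novikov--Veselov equation}
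\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35Q53}
\keywords{Novikov--Veselov equation, local well-posedness, Fourier restriction norm, bilinear estimate.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chapouto, Correia and Ramos: at any energy, the Novikov--Veselov equation is locally well-posed in $H^s(\R^2)$ for all $s>-1$, with an analytic solution map. Their proof uses an infinite normal form expansion and a gauge transform. We instead apply the contraction principle to the original quadratic equation, in a Fourier restriction space whose modulation exponent drops from just above $\frac12$ to just above $\frac14$ far from the characteristic surface. One bilinear estimate suffices. It follows from the null structure of the nonlinearity and one elementary integral bound.
\end{abstract}

\maketitle

\section{Introduction}

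\subsection{Setting of the problem and main result}
This paper concerns the Cauchy problem for the Novikov--Veselov equation
\begin{equation}\tag{NV}\label{NV}
\partial_t u+(\partial^3+\overline\partial^3)u
+\tfrac34\big(\partial(u\overline\partial^{-1}\partial u)+\overline\partial(u\partial^{-1}\overline\partial u)\big)
+E(\overline\partial^{-1}\partial^2u+\partial^{-1}\overline\partial^2u)=0 .
\end{equation}
The unknown $u=u(t,x)$, $x\in\R^2$, is real, the constant $E\in\R$ is called the energy, and $\partial=\frac12(\partial_{x_1}+i\partial_{x_2})$, $\overline\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$, as in \cite{CCR}. The equation is an integrable two-dimensional analogue of the Korteweg--de Vries equation (KdV) \cite{NV}. The dilation
\begin{equation}\label{scaling}
u_\ld(t,x)=\ld^2u(\ld^3t,\ld x),\qquad \ld>0,
\end{equation}
takes solutions of energy $E$ to solutions of energy $\ld^2E$ and preserves the $\dot H^{-1}$ norm of the data. The subcritical Sobolev range is therefore $s>-1$.

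At zero energy, inverse scattering and the Miura map produce global solutions for restricted classes of data; see Perry \cite{Perry} and Nachman, Perry and Tataru \cite{NPT}. For general data in $H^s(\R^2)$, local well-posedness was proved for $s>\frac12$ by Angelopoulos \cite{Ang} when $E=0$, and by Kazeykina and Mu\~noz \cite{KM1,KM2} when $E\neq0$. Adams and Gr\"unrock \cite{AG} found a null structure in the nonlinearity and reached $s>-\frac34$ for $E=0$. These results rest on bilinear estimates in Bourgain's spaces $X^{s,b}$ \cite{Bou}.

Chapouto, Correia and Ramos \cite{CCR} showed that the $X^{s,b}$ bilinear estimate fails before the critical exponent is reached. They nevertheless covered the whole subcritical range, by adapting their method for KdV \cite{CCRkdv}. Our purpose is to give a simpler proof of their theorem, which we state as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CCR}}]\label{thm:main}
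Let $E\in\R$, $s>-1$, $R>0$, and let $D_R=\{u_0\in H^s(\R^2):\|u_0\|_{H^s}<R\}$. There exist $T=T(s,R,|E|)>0$ and an analytic map
\[
\Theta:D_R\to C([0,T];H^s(\R^2))
\]
such that, for $u_0\in D_R\cap H^\infty$, the function $\Theta(u_0)$ belongs to $C([0,T];H^\infty)$ and is the unique smooth solution of \eqref{NV} with data $u_0$.

In particular, if $u_{0,n}\in D_R\cap H^\infty$ converge in $H^s$ to $u_0\in D_R$, then the smooth solutions $u_n$ of \cite{Ang,KM1,KM2} with data $u_{0,n}$ exist on $[0,T]$, and $u_n\to\Theta(u_0)$ in $C([0,T];H^s(\R^2))$.
\end{theorem}

\begin{remark}
The formulation in \cite{CCR} is obtained by taking $R=\|u_0\|_{H^s}+1$. Here, as in the proof given there, the approximating data lie in $D_R$; this discards at most finitely many terms of a convergent sequence. Our proof gives
\[
T= c(s)\big(1+|E|^{1/2}+R^{1/\min(1,1+s)}\big)^{-3}.
\]
The endpoint $s=-1$ is not addressed.
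\end{remark}

\begin{remark}
The proof in \cite{CCR} expands \eqref{NV} over binary trees, cancels the boundary terms by a gauge transform, and estimates five families of multilinear terms, with all orders occurring. It then shows, through frequency truncations, that the gauged equation is equivalent to \eqref{NV}. None of these steps is needed here. Our proof is self-contained, and uses neither earlier well-posedness results nor oscillatory integral estimates.
\end{remark}

\subsection{Overview of the method}
We begin with a heuristic, which explains the choice of space but plays no role in the proof. Let $S$ denote the modulation, that is, the distance in $\tau$ from $(\tau,\xi)$ to the characteristic surface. Consider two waves of unit $H^{-1}$ norm, with almost opposite frequencies of size $\kappa\gg1$. They produce a wave at a low frequency $\xi$, typically with modulation $S\sim|\xi|\kappa^2$. By the null structure, this wave is roughly $\kappa^{-2}$ times the product of the two inputs. The $L^4$ Strichartz estimate, which gains a quarter of a derivative, then bounds its $L^2_{t,x}$ norm by
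\[
\kappa^{-1/2}\sim(|\xi|/S)^{1/4}.
\]
This is too little decay in $S$ for an $X^{s,b}$ space with $b>\frac12$, and the gauge transform of \cite{CCR} removes this wave from the unknown.

Our observation is that the wave need not be removed: decay of order $(|\xi|/S)^{1/4}$ is just enough to control it when it re-enters the nonlinearity. We therefore replace the weight $\jb{\xi}^sS^{\frac12+}$ of $X^{s,\frac12+}$ by
\[
\jb{\xi}^{s+1}\min\Big(\jb{\xi}^{-1}S^{\frac12+},\ (S/|\xi|)^{\frac14+}\Big),
\]
and add an $L^2_\xi L^1_\tau$ norm to retain continuity in time. The weaker norm still implies the $L^4$ and bilinear $L^2$ bounds that we need (Lemma~\ref{lem:W}). With these, the nonlinear estimate reduces to pointwise inequalities between weights.

The idea of weakening the $X^{s,b}$ norm where a high$\times$high$\to$low interaction lands is due to Bejenaru and Tao \cite{BT}, for a quadratic Schr\"odinger equation, and we follow their framework. It was developed further by Bejenaru and De Silva \cite{BDS} and by Kishimoto and Tsugawa \cite{KT}; a space with the same general shape as ours is used in \cite{HKO}. The null structure, its interpolated form, and its use with an $L^4$ estimate come from Adams and Gr\"unrock \cite{AG}, whose argument is the closest to ours. From \cite{CCR} we take the idea of rescaling to small $|E|$ and treating the energy term as a perturbation. What is new is the weight above and the bilinear estimate for it.

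\subsection{Organization and notation}
Section~\ref{sec:prelim} contains two facts about the symbols of the equation. In Section~\ref{sec:bilinear} we define the solution space and prove the bilinear estimate. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

Frequencies $\xi\in\R^2$ are regarded as complex numbers, $\xi_1\cdot\xi_2$ is the Euclidean inner product, and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. We write $\ft u$ for the spatial and $\wt u$ for the space-time Fourier transform. The symbols $\ast$ and $\|\cdot\|_q$ denote convolution and the $L^q$ norm on $\R^3$. Constants implicit in $\les$ and $\sim$ depend only on $s$. Functions may be complex-valued, with \eqref{NV} read literally; we return to real data in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The null structure}
Set
\[
\phi(\xi)=\tfrac14\Re\xi^3-E\psi(\xi),\qquad \psi(\xi)=\frac{\Re\xi^3}{|\xi|^2},\qquad U(t)=e^{it\phi(D)} .
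\]
The function $\psi$ is odd, homogeneous of degree one and smooth away from $0$. Hence it is globally Lipschitz, and $|D^2\psi(\xi)|\les|\xi|^{-1}$. The symbols of $\partial$ and $\overline\partial$ are $\frac i2\xi$ and $\frac i2\overline\xi$. After symmetrizing the quadratic term, \eqref{NV} becomes $\partial_tu=i\phi(D)u+B(u,u)$, where
\[
\ft{B(u_1,u_2)}(\xi)=\frac{-i}{(2\pi)^2}\int_{\xi=\xi_1+\xi_2}m(\xi_1,\xi_2)\,\ft u_1(\xi_1)\ft u_2(\xi_2)\,d\xi_1
\]
and
\begin{equation}\label{m}
m=\frac38\Re\bigg(\xi\Big(\frac{\xi_1}{\overline{\xi_1}}+\frac{\xi_2}{\overline{\xi_2}}\Big)\bigg)
=\frac{\xi_1\cdot\xi_2}{|\xi_1|^2|\xi_2|^2}\,\Omega,\qquad \Omega=\tfrac34\Re(\xi\xi_1\xi_2).
\end{equation}
The second equality follows from $\xi_1\overline{\xi_2}+\overline{\xi_1}\xi_2=2\,\xi_1\cdot\xi_2$.

For $p=(\tau,\xi)\in\R^3$ we write
\[
N=\jb{\xi},\qquad \sigma=\tau-\phi(\xi),\qquad S=\jb{\sigma}.
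\]
A subscript $j$ means evaluation at $p_j=(\tau_j,\xi_j)$, and we always take $p=p_1+p_2$. The following lemma extends a bound in \cite[Section 3]{AG} to nonzero energy.

\begin{lemma}\label{lem:null}
Let $|E|\le1$ and $\Lambda=\max(|\xi|,S,S_1,S_2)$. For $0\le\theta\le1$,
\begin{equation}\label{null}
|m|\les|\xi|^{1-\theta}\Big(\frac{\Lambda}{|\xi_1||\xi_2|}\Big)^{\theta}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula in \eqref{m} gives the case $\theta=0$. Since $\xi^3-\xi_1^3-\xi_2^3=3\xi\xi_1\xi_2$ and $\psi$ is odd,
\[
\Omega=\sigma_1+\sigma_2-\sigma+E\big(\psi(\xi)-\psi(\xi_1)+\psi(-\xi_2)\big).
\]
The last term is $O(|\xi|)$ because $\psi$ is Lipschitz. Thus $|\Omega|\les\Lambda$, and the second formula in \eqref{m} gives the case $\theta=1$. The other cases are geometric means of these two.
\end{proof}

\subsection{An integral bound}
The next lemma is our only use of dispersion.

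\begin{lemma}\label{lem:int}
There is an absolute constant $E_0\in(0,1]$ such that, for $|E|\le E_0$, $b>\frac12$, $\tau\in\R$ and $|\xi|\ge1$,
\begin{equation}\label{int}
\int_{\R^2}\frac{|\xi|^2\,d\xi_2}{\jb{\xi_2}^{2b}\,\jb{\tau-\phi(\xi-\xi_2)-\phi(\xi_2)}^{2b}}\le C(b).
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $b$. Put $\xi_2=\frac\xi2-\eta$. Then
\[
P(\eta):=\phi(\tfrac\xi2+\eta)+\phi(\tfrac\xi2-\eta)=\tfrac1{16}\Re\xi^3+\tfrac34\Re(\xi\eta^2)-Eq(\eta),
\]
where $q(\eta)=\psi(\frac\xi2+\eta)+\psi(\frac\xi2-\eta)$ is Lipschitz, and smooth for $\eta\ne\pm\frac\xi2$. We have
\[
|\nabla q(\eta)|=\big|\nabla\psi(\tfrac\xi2+\eta)-\nabla\psi(\tfrac\xi2-\eta)\big|\le C|\eta|/|\xi|
\]
with an absolute constant $C$. For $|\eta|\le|\xi|/4$ this follows from the bound on $D^2\psi$, and otherwise from the boundedness of $\nabla\psi$.

Choose orthonormal coordinates $(y_1,y_2)$ for $\eta$ in which $\Re(\xi\eta^2)=|\xi|(y_1^2-y_2^2)$. We integrate over $\{|y_1|\ge|y_2|\}$; the complement is treated in the same way, with $y_1$ and $y_2$ exchanged. On this set, if $E_0$ is small enough,
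\[
\sgn(y_1)\,\partial_{y_1}P\ge\tfrac32|\xi||y_1|-CE_0|\eta|/|\xi|\ge\tfrac12|\xi||\eta| .
\]
For fixed $y_2$, we may therefore use $P$ as a variable on each of the half-lines $\pm y_1\ge|y_2|$. This gives
\begin{equation}\label{line}
\int_{|y_1|\ge|y_2|}\frac{|\xi||\eta|}{\jb{\tau-P}^{2b}}\,dy_1\les1 .
\end{equation}

The disc $|\eta|\le|\xi|^{-1}$ contributes at most $\pi$ to \eqref{int}. Outside this disc, the integrand of \eqref{int} is that of \eqref{line} multiplied by
\[
\frac{|\xi|}{|\eta|\jb{\xi_2}^{2b}}\les\frac1{\jb{y_2-c}^{2b}}+|\xi|^{1-2b}\,\frac{\ind_{|y_2|\le|\xi|}}{|y_2|+|\xi|^{-1}},
\]
where $c$ is the second coordinate of $\frac\xi2$. Here the first term accounts for $|\eta|\ge|\xi|/4$, and the second for $|\eta|\le|\xi|/4$, where $|\xi_2|\sim|\xi|$. The right-hand side does not depend on $y_1$, and its integral in $y_2$ is $\les1+|\xi|^{1-2b}\log(1+|\xi|^2)\les1$.
\end{proof}

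\section{Functional setting and the bilinear estimate}\label{sec:bilinear}

Throughout this section $s>-1$ and $|E|\le E_0$. Fix
\[
\dl=\min\big(\tfrac{s+1}8,\tfrac1{100}\big),\qquad
b=\tfrac12+\dl,\qquad \beta=\tfrac14+3\dl,\qquad \gamma=\tfrac34+\dl .
\]
For a function $f$ on $\R^3$, define
\begin{equation}\label{W}
\|f\|_W=\|\omega f\|_2+\|N^{-1}f\|_{L^2_\xi L^1_\tau},\qquad
\omega=\min\big(N^{-1}S^b,\ (S/|\xi|)^\beta\big).
\end{equation}
The weights $N$, $S$ and $\omega$ are even in $p$, and $\omega\ge N^{-1}$. By the Cauchy--Schwarz inequality in $\tau$,
\begin{equation}\label{XW}
\|f\|_W\les\|N^{-1}S^bf\|_2 .
\end{equation}
Our solution space is the Banach space
\[
Z^s=\big\{u\in L^2(\R;H^s):\ \|u\|_{Z^s}:=\|N^{s+1}\wt u\|_W<\infty\big\}.
\]
The second term in \eqref{W} and dominated convergence show that $Z^s$ embeds in the bounded continuous functions from $\R$ to $H^s$. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$, and set
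\[
\Ic(u_1,u_2)(t)=\int_0^tU(t-t')B(u_1,u_2)(t')\,dt' .
\]

\begin{proposition}\label{prop:bilinear}
If $u_1,u_2\in Z^s$ have bounded spatial frequency support, then
\[
\|\chi(t)\,\Ic(u_1,u_2)\|_{Z^s}\les\|u_1\|_{Z^s}\|u_2\|_{Z^s},
\]
with a constant independent of the supports and of $E$.
\end{proposition}

We prepare the proof with three lemmas. The first contains the usual linear estimates; compare \cite{GTV,BT}.

\begin{lemma}\label{lem:linear}
For $u_0\in H^s$ and $F\in L^2(\R;H^s)$, we have $\|\chi(t)U(t)u_0\|_{Z^s}\les\|u_0\|_{H^s}$ and
\[
\Big\|\chi(t)\int_0^tU(t-t')F(t')\,dt'\Big\|_{Z^s}\les\|N^{s+1}S^{-1}\wt F\|_W\les\|F\|_{L^2_tH^s_x}.
\]
\end{lemma}

\begin{proof}
The first and last bounds follow from \eqref{XW}. Let $v$ be the function on the left of the display. Then
\[
\wt v(\tau,\xi)=\frac1{2\pi}\int_\R\frac{\ft\chi(\sigma-\sigma')-\ft\chi(\sigma)}{i\sigma'}\,\wt F(\phi(\xi)+\sigma',\xi)\,d\sigma' .
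\]
The kernel is $O\big(\jb{\sigma'}^{-1}(\jb{\sigma-\sigma'}^{-3}+\jb{\sigma}^{-3})\big)$, as one sees using the mean value theorem when $|\sigma'|\le1$. With $h=N^{s+1}S^{-1}|\wt F|$, we obtain
\[
N^{s+1}|\wt v(\tau,\xi)|\les\int_\R\jb{a}^{-3}h(\tau-a,\xi)\,da+S^{-3}\|h(\cdot,\xi)\|_{L^1_\tau}.
\]
Since $\omega(\tau+a,\xi)\les\jb{a}\,\omega(\tau,\xi)$, the first term has $W$ norm $\les\|h\|_W$. By \eqref{XW}, the second has $W$ norm $\les\|N^{-1}h\|_{L^2_\xi L^1_\tau}\le\|h\|_W$.
\end{proof}

In the convolution estimates below, all functions are nonnegative. By monotone convergence, they may be taken bounded and compactly supported in $\{\xi\ne0\}$. Let $[f]$ denote the $L^4(\R^3)$ norm of the inverse Fourier transform of $f$. The Plancherel, H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{holder}
\|f\ast g\|_2\les[f][g],\qquad [f]^2\sim\|f\ast f\|_2,\qquad [f]\les\|f\|_{4/3}.
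\end{equation}

The second lemma consists of a product estimate and an $L^4$ estimate for the standard norms. Bounds of this type are known \cite{BKS,Ang,KM1,KM2}. We derive both from Lemma~\ref{lem:int}, by the Cauchy--Schwarz method of \cite{KPV}.

\begin{lemma}\label{lem:X}
We have
\begin{align}
\|N(f\ast g)\|_2&\les\|S^bf\|_2\,\|N^bS^bg\|_2,\label{prod}\\
[N^{1-\gamma}f]&\les\|S^bf\|_2 .\label{L4}
\end{align}
\end{lemma}

\begin{proof}
For $|\xi|\le1$ we use
\[
\|f\ast g\|_{L^\infty_\xi L^2_\tau}\le\|f\|_2\|g\|_{L^2_\xi L^1_\tau}\les\|f\|_2\|S^bg\|_2 .
\]
For $|\xi|\ge1$, the Cauchy--Schwarz inequality gives
\[
N^2(f\ast g)^2(p)\le\bigg(\int\frac{N^2\,dp_2}{N_2^{2b}S_1^{2b}S_2^{2b}}\bigg)\,\big((S^bf)^2\ast(N^bS^bg)^2\big)(p).
\]
Since $\int S_1^{-2b}S_2^{-2b}\,d\tau_2\les\jb{\tau-\phi(\xi_1)-\phi(\xi_2)}^{-2b}$, the first factor is bounded by Lemma~\ref{lem:int}. Integration in $p$ proves \eqref{prod}.

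For \eqref{L4}, the triangle inequality allows us to assume that $f$ is supported in one quadrant of the $\xi$-plane. If $\xi_1$ and $\xi_2$ lie in that quadrant and $|\xi_2|\le|\xi_1|$, then $N_2\le N_1\le N$, and so
\[
(N_1N_2)^{1-\gamma}\le NN_2^{1-2\gamma}\le NN_2^{-b}.
\]
By symmetry, $(N^{1-\gamma}f)\ast(N^{1-\gamma}f)\le2N\big(f\ast(N^{-b}f)\big)$. Now apply \eqref{holder} and \eqref{prod}.
\end{proof}

The third lemma carries these estimates over to the weight $\omega$. We distinguish a high-modulation region and a low-frequency region:
\[
\Hc=\big\{p:\ (S/|\xi|)^\beta<N^{-1}S^b\big\},\qquad \Lc=\{p:\ |\xi|\le1\}\setminus\Hc .
\]
On $\Hc$ we have $S^{b-\beta}\ge N^{1-\beta}$, and $1-\beta\ge3(b-\beta)>0$. Therefore
\begin{equation}\label{H}
S\ge N^3\quad\text{and}\quad\omega=(S/|\xi|)^\beta\ge N^{1/2}\qquad\text{on }\Hc .
\end{equation}
Outside $\Hc$ we have $\omega=N^{-1}S^b$. In particular,
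\begin{equation}\label{notL}
\omega^{-1}\les|\xi|S^{-b}+|\xi|^\beta S^{-\beta}\qquad\text{outside }\Lc .
\end{equation}

\begin{lemma}\label{lem:W}
{\rm(i)} If $f$ vanishes on $\Lc$, then $[\,|\xi|^{-\gamma}f\,]\les\|\omega f\|_2$.

\smallskip
\noi{\rm(ii)} For all $f$ and $g$,
\[
\bigg\|\int_{p=p_1+p_2}\ind_{N_2\le3N_1}\,f(p_1)g(p_2)\,dp_1\bigg\|_2\les\|\omega f\|_2\,\|N^{2\gamma-1}S^bg\|_2 .
\]
\end{lemma}

\begin{proof}
We treat the parts of $f$ outside and inside $\Hc$ separately.

Suppose that $f$ vanishes on $\Hc$, and put $h=N^{-1}f$, so that $\|S^bh\|_2=\|\omega f\|_2$. In (i) we have $|\xi|\sim N$ on the support of $f$, and the claim is \eqref{L4}. In (ii), we have $N_1\le2N$ where $N_2\le N_1/2$, and $N_1\sim N_1^{1-\gamma}N_2^\gamma$ on the rest of the domain. The integral is therefore
\[
\les N(h\ast g)+(N^{1-\gamma}h)\ast(N^\gamma g).
\]
For the first term we use \eqref{prod} and $b\le2\gamma-1$. For the second we use \eqref{holder} and \eqref{L4}.

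Now suppose that $f$ is supported in $\Hc$. By \eqref{holder} and H\"older's inequality,
\[
[\,|\xi|^{-\gamma}f\,]\les\big\||\xi|^{-\gamma}\omega^{-1}\ind_\Hc\big\|_4\,\|\omega f\|_2 .
\]
This proves (i), because \eqref{H} gives
\[
\int_\Hc|\xi|^{-4\gamma}\omega^{-4}\,dp\le\int_{S\ge N^3}|\xi|^{-2+8\dl}S^{-1-12\dl}\,d\tau\,d\xi\les\int_{\R^2}|\xi|^{-2+8\dl}N^{-36\dl}\,d\xi<\infty .
\]
In (ii), \eqref{H} gives $\omega_1\gtrsim N_2^{1/2}$, so the integral is $\les(\omega f)\ast(N^{-1/2}g)$. We conclude by Young's inequality, since
\[
\|N^{-1/2}g\|_1\le\|N^{-1-2\dl}S^{-b}\|_2\,\|N^{2\gamma-1}S^bg\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
The support assumption gives $\wt u_j\in L^1\cap L^2$. Hence $B(u_1,u_2)\in L^2(\R;H^s)$, and Lemma~\ref{lem:linear} applies. Put $f_j=N^{s+1}|\wt u_j|$. Since $8\dl\le s+1$,
\[
|m|\frac{N^{s+1}}{N_1^{s+1}N_2^{s+1}}\les\mu:=\frac{|m|}{\min(N_1,N_2)^{8\dl}} .
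\]
It therefore suffices to prove
\begin{equation}\label{goal}
\|S^{-1}G\|_W\les\|f_1\|_W\|f_2\|_W,\qquad G(p)=\int_{p=p_1+p_2}\mu\,f_1(p_1)f_2(p_2)\,dp_1 .
\end{equation}
This estimate is symmetric in the indices $1$ and $2$. We divide the domain of integration into regions, and write $G$ also for the contribution of the region under discussion. In every region except that of Case B in Step 3, we prove
\begin{equation}\label{goalX}
\|N^{-1}S^{b-1}G\|_2\les\|\omega f_1\|_2\|\omega f_2\|_2,
\end{equation}
which implies \eqref{goal} by \eqref{XW}.

\medskip
\noi\textit{Step 1. One input lies in $\Lc$.}
Say $p_2\in\Lc$. Then $N_2\le3N_1$, and $\|N^{2\gamma-1}S^b\ind_\Lc f_2\|_2\les\|\omega f_2\|_2$. By \eqref{null} with $\theta=0$, we have $N^{-1}S^{b-1}\mu\les1$. Thus \eqref{goalX} follows from Lemma~\ref{lem:W}(ii).

\medskip
From now on we assume that $f_1$ and $f_2$ vanish on $\Lc$. Lemma~\ref{lem:W}(i) and \eqref{holder} give
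\begin{equation}\label{44}
\big\|(|\xi|^{-\gamma}f_1)\ast(|\xi|^{-\gamma}f_2)\big\|_2\les\|\omega f_1\|_2\|\omega f_2\|_2 .
\end{equation}
We distinguish the possible values of $\Lambda=\max(|\xi|,S,S_1,S_2)$.

\medskip
\noi\textit{Step 2. $\Lambda=|\xi|$.}
By \eqref{null} with $\theta=\gamma$, we have $N^{-1}S^{b-1}\mu\les(|\xi_1||\xi_2|)^{-\gamma}$. Thus \eqref{goalX} follows from \eqref{44}.

\medskip
\noi\textit{Step 3. $\Lambda=S$.}
By symmetry we assume $|\xi_2|\le|\xi_1|$.

\smallskip
\noi\textbf{Case A.} $|\xi_2|\le|\xi_1|/2$.
Here $|\xi|\sim|\xi_1|$, and \eqref{null} with $\theta=1-b$ gives
\[
N^{-1}S^{b-1}|m|\les|\xi_1|^{-1+2\dl}|\xi_2|^{-\frac12+\dl}
=(|\xi_1||\xi_2|)^{-\gamma}\Big(\frac{|\xi_2|}{|\xi_1|}\Big)^{\frac14-3\dl}|\xi_2|^{5\dl}.
\]
Hence $N^{-1}S^{b-1}\mu\les(|\xi_1||\xi_2|)^{-\gamma}$, and \eqref{goalX} follows from \eqref{44}.

\smallskip
\noi\textbf{Case B.} $|\xi_1|/2\le|\xi_2|\le|\xi_1|$.
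This is the interaction for which the weight was modified. We estimate the two parts of the $W$ norm in turn. By \eqref{null} with $\theta=1-\beta=\gamma-4\dl$,
\[
\omega S^{-1}|m|\le|\xi|^{-\beta}S^{\beta-1}|m|\les(|\xi_1||\xi_2|)^{-\gamma+4\dl}\les(|\xi_1||\xi_2|)^{-\gamma}N_2^{8\dl}.
\]
So \eqref{44} bounds $\|\omega S^{-1}G\|_2$.

Next, $S^{-1}|m|\les(N_1N_2)^{-1}$: use \eqref{null} with $\theta=1$ if $|\xi_1|\ge1$, and with $\theta=0$ otherwise. Since $N\les N_2$, it follows that
\[
N^{-1}S^{-1}G\les N^{-1-8\dl}\big((N^{-1}f_1)\ast(N^{-1}f_2)\big).
\]
Integrating in $\tau$ and applying the Cauchy--Schwarz inequality in $\xi_1$, we find
\[
\|N^{-1}S^{-1}G(\cdot,\xi)\|_{L^1_\tau}\les N^{-1-8\dl}\,\|N^{-1}f_1\|_{L^2_\xi L^1_\tau}\|N^{-1}f_2\|_{L^2_\xi L^1_\tau}.
\]
As $N^{-1-8\dl}\in L^2(\R^2)$, this proves \eqref{goal}.

\medskip
\noi\textit{Step 4. $\Lambda=S_1$ or $\Lambda=S_2$.}
By symmetry we assume $\Lambda=S_1$; the sizes of $\xi_1$ and $\xi_2$ are now unrestricted. We prove \eqref{goalX} by duality, testing against $S^bg$ with $g\ge0$ and $\|S^bg\|_2=1$. Since $S^{2b-1}\le S_1^{2\dl}$, we must show that
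\[
J:=\iint M\,(\omega f_1)(p_1)\,f_2(p_2)\,g(p_1+p_2)\,dp_1\,dp_2\les\|\omega f_1\|_2\|\omega f_2\|_2,
\qquad M:=\frac{S_1^{2\dl}\mu}{N\omega_1},
\]
the integral being taken over the present region. Bound $\omega_1^{-1}$ by \eqref{notL}, and apply \eqref{null} to the two resulting terms with $\theta=\frac12-\dl$ and $\theta=\frac14+\dl$, respectively. The powers of $S_1$ cancel, leaving
\[
\frac{S_1^{2\dl}|m|}{\omega_1}\les Q:=|\xi|^{\frac12+\dl}|\xi_1|^{\frac12+\dl}|\xi_2|^{-\frac12+\dl}+|\xi|^{\frac34-\dl}|\xi_1|^{2\dl}|\xi_2|^{-\frac14-\dl}.
\]
Let $f_2^-(p)=f_2(-p)$. This function also vanishes on $\Lc$, and $\|\omega f_2^-\|_2=\|\omega f_2\|_2$.

\smallskip
\noi\textbf{Case A.} $|\xi_2|\le|\xi_1|/2$.
Here $|\xi_2|\le|\xi|\sim|\xi_1|$, so
\[
Q\sim|\xi|^{2-\gamma}|\xi_2|^{-\gamma}\bigg(\Big(\frac{|\xi_2|}{|\xi|}\Big)^{\frac14-3\dl}|\xi_2|^{5\dl}+\Big(\frac{|\xi_2|}{|\xi|}\Big)^{\frac12-2\dl}|\xi_2|^{2\dl}\bigg)
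\les N^{2-\gamma}|\xi_2|^{-\gamma}N_2^{5\dl}.
\]
Thus $M\les N^{1-\gamma}|\xi_2|^{-\gamma}$. By the Cauchy--Schwarz inequality in $p_1$, followed by \eqref{holder}, Lemma~\ref{lem:W}(i) and \eqref{L4},
\[
J\les\|\omega f_1\|_2\,\big\|(|\xi|^{-\gamma}f_2^-)\ast(N^{1-\gamma}g)\big\|_2\les\|\omega f_1\|_2\|\omega f_2\|_2 .
\]

\smallskip
\noi\textbf{Case B.} $|\xi_2|\ge|\xi_1|/2$.
Here $|\xi|\le3|\xi_2|$ and $\min(N_1,N_2)\sim N_1$. We have
\[
Q=|\xi|^{\frac12-2\dl}\bigg(\Big(\frac{|\xi|}{|\xi_2|}\Big)^{3\dl}\Big(\frac{|\xi_1|}{|\xi_2|}\Big)^{\frac12-4\dl}|\xi_1|^{5\dl}+\Big(\frac{|\xi|}{|\xi_2|}\Big)^{\frac14+\dl}|\xi_1|^{2\dl}\bigg)
\les N^{\frac12-2\dl}N_1^{5\dl}.
\]
Thus $M\les N^{1-2\gamma}\ind_{N\le3N_2}$. We apply the Cauchy--Schwarz inequality in $p_1$, write $p_1=(-p_2)+p$, and use Lemma~\ref{lem:W}(ii) for the pair $f_2^-$, $N^{1-2\gamma}g$. This gives
\[
J\les\|\omega f_1\|_2\|\omega f_2^-\|_2\|S^bg\|_2=\|\omega f_1\|_2\|\omega f_2\|_2 .
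\]

\smallskip
The four steps cover the whole domain of integration, so \eqref{goal} holds.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $|E|\le E_0$, let $Z$ be the space of restrictions to $[0,1]$ of elements of $Z^s$, with the quotient norm. It is a Banach space embedded in $C([0,1];H^s)$.

Let $\mathbf P_n$ be the Fourier projection onto $|\xi|\le n$. It has norm at most one on $Z^s$ and on $Z$, and $\mathbf P_nu\to u$ in these spaces by dominated convergence. The values of $\Ic(\mathbf P_nu,\mathbf P_nv)$ on $[0,1]$ depend only on those of $u$ and $v$ on $[0,1]$. By Proposition~\ref{prop:bilinear}, the formula
\[
\Ic(u,v)=\lim_{n\to\infty}\Ic(\mathbf P_nu,\mathbf P_nv)
\]
therefore defines a bounded bilinear map on $Z$. For $u,v\in Z\cap C([0,1];H^2)$ it agrees with the usual Duhamel integral, because $B$ is bounded from $H^k\times H^k$ to $H^{k-1}$ for $k\ge2$. Together with Lemma~\ref{lem:linear}, this gives a constant $C=C(s)$ such that
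\begin{equation}\label{two}
\|U(t)u_0\|_Z\le C\|u_0\|_{H^s},\qquad\|\Ic(u,v)\|_Z\le C\|u\|_Z\|v\|_Z .
\end{equation}
Set $\rho=1/(4C)$ and $\varepsilon=\rho/(2C)$.

\begin{proposition}\label{prop:small}
Let $|E|\le E_0$. For each complex-valued $u_0$ with $\|u_0\|_{H^s}<\varepsilon$, the equation
\begin{equation}\label{duhamel}
u=U(t)u_0+\Ic(u,u)
\end{equation}
has exactly one solution $u=\Psi(u_0)$ with $\|u\|_Z\le\rho$. The map $\Psi$ is holomorphic with values in $Z$, and it takes real data to real solutions.
\end{proposition}

\begin{proof}
By \eqref{two}, the right-hand side of \eqref{duhamel} maps the closed ball of radius $\rho$ in $Z$ to itself, with Lipschitz constant at most $\frac12$. The Picard iterates starting from $0$ are continuous polynomials in $u_0$, and they converge uniformly for $\|u_0\|_{H^s}<\varepsilon$. Their limit is therefore holomorphic. If $u_0$ is real, so are the iterates, since $U(t)$, $B$ and $\mathbf P_n$ preserve real functions.
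\end{proof}

It remains to relate $\Psi$ to smooth solutions. The following proposition is proved in Subsection~\ref{sub:smooth}.

\begin{proposition}\label{prop:smooth}
{\rm(i)} In Proposition~\ref{prop:small}, if $u_0\in H^\infty$, then $\Psi(u_0)$ belongs to $C([0,1];H^\infty)$ and solves \eqref{NV} classically.

\smallskip
\noi{\rm(ii)} Let $E\in\R$, $T'>0$ and $k=\max(2,s+1)$. Two solutions of \eqref{NV} in $C([0,T'];H^k)$ with the same initial data coincide.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<\ld\le1$, let $u_{0,\ld}=\ld^2u_0(\ld\,\cdot)$. Since $\ld\jb{\xi}\le\jb{\ld\xi}\le\jb{\xi}$,
\begin{equation}\label{small}
\|u_{0,\ld}\|_{H^s}=\ld\,\big\|\jb{\ld\xi}^s\jb{\xi}^{-s}\,\jb{\xi}^s\ft u_0\big\|_{L^2}\big/(2\pi)\le\ld^{\min(1,1+s)}\|u_0\|_{H^s}.
\end{equation}
Choose $\ld\le1$ so that $\ld^2|E|\le E_0$ and $\ld^{\min(1,1+s)}R\le\varepsilon$. Let $\Psi$ be the map of Proposition~\ref{prop:small} at energy $\ld^2E$, put $T=\ld^3$, and define
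\[
\Theta(u_0)(t,x)=\ld^{-2}\,\Psi(u_{0,\ld})(\ld^{-3}t,\ld^{-1}x),\qquad u_0\in D_R .
\]
Dilations are bounded linear maps, so $\Theta:D_R\to C([0,T];H^s)$ is analytic. If $u_0\in D_R\cap H^\infty$, then by \eqref{scaling} and Proposition~\ref{prop:smooth}(i), $\Theta(u_0)$ is a solution of \eqref{NV} in $C([0,T];H^\infty)$ with data $u_0$. By Proposition~\ref{prop:smooth}(ii), it agrees with any other smooth solution with the same data on their common interval of existence.

In particular, the solutions $u_n$ of \cite{Ang,KM1,KM2}, which are continuous with values in $H^k$, extend to $[0,T]$ and equal $\Theta(u_{0,n})$ there. The convergence $u_n\to\Theta(u_0)$ follows from the continuity of $\Theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}\label{sub:smooth}
For (i) we use translation invariance to turn smooth dependence on the data into spatial regularity, a device that goes back at least to Ebin and Marsden \cite{EM}. Spatial translations are isometries of $H^s$ and of $Z$, and they commute with $U(t)$ and $\Ic$. With $u=\Psi(u_0)$, the uniqueness in Proposition~\ref{prop:small} gives
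\[
u(\cdot\,,\cdot+a)=\Psi\big(u_0(\cdot+a)\big),\qquad a\in\R^2 .
\]
If $u_0\in H^\infty$, the map $a\mapsto u_0(\cdot+a)$ is $C^\infty$ with values in $H^s$. Since $\Psi$ is holomorphic, the left-hand side is $C^\infty$ in $a$ with values in $C([0,1];H^s)$. Differentiating at $a=0$ shows that $\partial_x^\alpha u\in C([0,1];H^s)$ for every multi-index $\alpha$. Hence $u\in C([0,1];H^\infty)$. Equation \eqref{duhamel} is then the usual Duhamel formula, and $u$ is a classical solution.

For (ii), let $u$ and $v$ be two such solutions, and let $[0,t_0]$ be the largest interval on which they agree. Suppose that $t_0<T'$. For small $\ld>0$, consider
\[
u_\ld(t,x)=\ld^2u(t_0+\ld^3t,\ld x),\qquad v_\ld(t,x)=\ld^2v(t_0+\ld^3t,\ld x).
\]
These solve \eqref{NV} on $[0,1]$ with the same data and with energy $\ld^2E\in[-E_0,E_0]$. By \eqref{small}, applied with $k$ in place of $s$, their norms in $C([0,1];H^k)$ are $O(\ld)$. Hence $F=\ind_{[0,1]}(t)B(u_\ld,u_\ld)$ has norm $O(\ld^2)$ in $L^2(\R;H^s)$. Duhamel's formula and Lemma~\ref{lem:linear} now give $u_\ld\in Z$ with $\|u_\ld\|_Z=O(\ld)$, and likewise for $v_\ld$.

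The constants $\rho$ and $\varepsilon$ do not depend on the energy. For small $\ld$, both $u_\ld$ and $v_\ld$ therefore equal the solution given by Proposition~\ref{prop:small}. Thus $u=v$ on $[t_0,t_0+\ld^3]$, which contradicts the choice of $t_0$. \qed

\end{document}
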